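\documentclass{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\GT}{\mathbb{GT}}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cD}{\mathcal D}
\newcommand{\Dim}{\operatorname{Dim}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}
\title{Diffusion limits of up-down Markov chains for all coherent systems on the Gelfand-Tsetlin graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Each coherent system of distributions on the Gelfand-Tsetlin graph defines a sequence of up-down Markov chains. Gorin found the limit of their finite-dimensional distributions for the $zw$-measures with integral $z$ and $w$. We prove that the chains converge for every coherent system, and that they do so in the Skorokhod space. The limit is a reversible Markov process with continuous trajectories on the boundary of the graph. Its Dirichlet form comes from one explicit differential expression, common to all systems.

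For the $zw$-measures with non-integral parameters we identify the limit with the Borodin--Olshanski process and show that the convergence is uniform in the initial state.
\end{abstract}

\section*{Introduction}

Characters of the infinite-dimensional unitary group $U(\infty)$ correspond to coherent systems of distributions on the Gelfand-Tsetlin graph, and also to probability measures on its boundary $\Omega$. Harmonic analysis on $U(\infty)$ singles out the $zw$-measures, which depend on four parameters $z,z',w,w'$ \cite{O1}, \cite{BO1}.

A coherent system gives a stationary Markov chain on the $N$-th level of the graph: go one level up, then come back down. Gorin \cite[Theorem 5.1]{Go} considered the $zw$-measures with integral $z$ and $w$, which live on a finite-dimensional face of $\Omega$. He proved that, on the time scale $N^2$, the finite-dimensional distributions of the chains converge to those of non-colliding Jacobi processes. He left open the case of non-integral parameters.

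For these parameters Borodin and Olshanski \cite{BO3} later built a Feller process on $\Omega$ by a different method, starting from continuous-time chains with jumps of unit size. Olshanski proved that those chains converge to it \cite{O3} and computed its generator \cite{O4}. He also pointed out that the second-order part of the generator does not involve the parameters \cite[Section 10]{O2}. On other graphs, up-down chains have been analyzed mostly by means of commutation relations, which hold for special coherent systems; see \cite{Fu}, \cite{BO2}, \cite{Pe} and the general framework of \cite{FR}. On the Pascal graph, Gnedin \cite{Gn} obtained Wright--Fisher limits with nonlinear drift for a class of boundary measures with densities.

We show that on the Gelfand-Tsetlin graph no hypothesis on the coherent system is needed. For \emph{every} probability measure $\mu$ on $\Omega$, the up-down chains converge on the time scale $N^2$, in the Skorokhod topology, to a reversible Markov process with continuous trajectories (Theorem \ref{main}). The measure may be singular and may have no moments. After the appropriate change of time scale, the limit stays the same if the chain climbs several levels at each step, or even goes to the boundary.

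We also prove that the spectra converge, with a sharp one-sided bound valid for every $N$ (Theorem \ref{spectrum}). For the $zw$-measures with non-integral parameters the limit is the process of \cite{BO3}. In that case arbitrary initial states are allowed, and the error on a natural class of observables is $O(N^{-2})$ (Theorem \ref{zw}).

A general up-down chain cannot be diagonalized explicitly. We rely instead on an exact bound for the correlation between two neighboring rows of a uniformly random Gelfand-Tsetlin pattern. It implies that the rescaled Dirichlet form can only decrease when a function is lifted to a higher level. We combine this with two classical tools: variational convergence of forms \cite{Mo} and the forward-backward martingale decomposition \cite{LZ}.

Sections 1 and 2 contain the definitions and the main theorem. The correlation bound is proved in Section 3, and the required asymptotics of characters in Section 4. Section 5 completes the proof of the main theorem. Section 6 treats the spectrum and recovers the non-colliding Jacobi processes. Section 7 is devoted to the $zw$-measures.

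\section{Up-down chains on the Gelfand-Tsetlin graph}

Let $\GT_N$ be the set of \emph{signatures} $\lambda=(\lambda_1\ge\dots\ge\lambda_N)\in\mathbb Z^N$, and put $|\lambda|=\sum\lambda_i$. For $\nu\in\GT_{N+1}$ write $\lambda\prec\nu$ if $\nu_i\ge\lambda_i\ge\nu_{i+1}$ for all $i$. A \emph{pattern} with top row $\lambda$ is a sequence $\lambda^1\prec\dots\prec\lambda^N=\lambda$. The number $\Dim\lambda$ of such patterns is the dimension of the irreducible representation $\pi_\lambda$ of $U(N)$. We write $\chi_\lambda$ for its character \emph{divided by} $\Dim\lambda$. Define the stochastic matrices
$$
\Lambda^{N+1}_N(\nu,\lambda)=\frac{\Dim\lambda}{\Dim\nu}\,\mathbf 1_{\lambda\prec\nu},\qquad
\Lambda^n_N=\Lambda^n_{n-1}\cdots\Lambda^{N+1}_N.
$$
Probability measures $M_N$ on $\GT_N$ form a \emph{coherent system} if $M_{N+1}\Lambda^{N+1}_N=M_N$ for all $N$.

The \emph{boundary} $\Omega$ consists of the collections $\omega=(\alpha^\pm,\beta^\pm,\gamma^\pm)$, where $\alpha^\pm,\beta^\pm$ are summable nonincreasing sequences of nonnegative numbers, $\beta^+_1+\beta^-_1\le1$ and $\gamma^\pm\ge0$. Its topology is that of convergence of all $\alpha_i^\pm$, $\beta_i^\pm$ and $\delta^\pm=\gamma^\pm+\sum_i(\alpha_i^\pm+\beta_i^\pm)$. It is locally compact, metrizable and separable. Set
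\begin{equation}\label{Phi}
\Phi_\omega(u)=\prod_\pm\Biggl(e^{\gamma^\pm(u^{\pm1}-1)}\prod_{i\ge1}\frac{1+\beta_i^\pm(u^{\pm1}-1)}{1-\alpha_i^\pm(u^{\pm1}-1)}\Biggr)=\sum_{j\in\mathbb Z}\varphi_j(\omega)u^j.
\end{equation}
This function is holomorphic near the unit circle, and $\Phi_\omega(1)=1$. For $g\in U(N)$ with eigenvalues $u_1,\dots,u_N$, the expansion
$$
\chi_\omega(g):=\prod_{i=1}^N\Phi_\omega(u_i)=\sum_{\lambda\in\GT_N}\Lambda^\infty_N(\omega,\lambda)\chi_\lambda(g)
$$
defines a Markov kernel $\Lambda^\infty_N$.

The positive and the negative parts of $\lambda\in\GT_N$ form two Young diagrams $\lambda^\pm$. Let $\iota_N(\lambda)\in\Omega$ have coordinates
$$
\alpha_i^\pm=\tfrac1N(\lambda_i^\pm-i+\tfrac12)_+,\qquad \beta_i^\pm=\tfrac1N((\lambda^\pm)'_i-i+\tfrac12)_+,\qquad\gamma^\pm=0,
$$
where the prime denotes transposition. We use three known facts.

\begin{itemize}
\item[(B1)] The formula $M_N=\mu\Lambda^\infty_N$ gives a bijection between probability measures $\mu$ on $\Omega$ and coherent systems. Point masses correspond to extreme systems. This is the Edrei--Voiculescu theorem; see \cite{O1}, \cite{BO4}.
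\item[(B2)] The functions $\varphi_j$ belong to $C_0(\Omega)$ and separate points \cite[Section 2]{BO4}. The spaces $\Lambda^\infty_K C_0(\GT_K)$ lie in $C_0(\Omega)$, and their union is dense \cite[Lemma 2.3]{BO3}.
\item[(B3)] For $f\in C_0(\GT_K)$ we have $\|\Lambda^N_Kf-(\Lambda^\infty_Kf)\circ\iota_N\|_\infty\to0$ as $N\to\infty$. For indicators of points this is \cite[Theorem 3.1]{BO4}, and the general case follows by density.
\end{itemize}
Since $\sum_j\varphi_j=1$ on $\Omega$, (B2) shows that $(\varphi_j)_{j\in\mathbb Z}$ embeds the one-point compactification $\widehat\Omega$ into $[0,1]^{\mathbb Z}$, with the point at infinity going to $0$.

Fix a probability measure $\mu$ on $\Omega$. Let $\mathbb P_\omega$ be the law of the random path $\lambda^1\prec\lambda^2\prec\cdots$ in which $\lambda^N$ has distribution $\Lambda^\infty_N(\omega,\cdot)$ and the pattern below $\lambda^N$ is conditionally uniform. Let $\mathbb P=\mu(d\omega)\mathbb P_\omega$ be the joint law of $\omega$ and the path. Put $\lambda^\infty=\omega$. We regard
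$$
\cH_N=L_2(\GT_N,M_N),\qquad \cH_\infty=L_2(\Omega,\mu)
$$
as subspaces of the real space $\cH=L_2(\mathbb P)$, with orthogonal projections $\Pi_N$, $\Pi_\infty$. The norm of $\cH$ is denoted by $\|\cdot\|$.

For $f\in\cH_K$ and $K\le m\le\infty$ we write
$$
f_m=\Lambda^m_Kf.
$$
The sequence $f_m(\lambda^m)$ is a reverse martingale. By extremality the tail $\sigma$-algebra is trivial under each $\mathbb P_\omega$, so $f_m\to f_\infty$ in $\cH$. Applying this and (B3) to the indicators of points of $\GT_1$, we get
\begin{equation}\label{lln}
\iota_N(\lambda^N)\to\omega\quad\text{in probability.}
\end{equation}

For each $N$ choose a level $n=n(N)\in\{N+1,N+2,\dots,\infty\}$. The \emph{up-down chain} $U^N(k)$, $k=0,1,\dots$, lives on the support of $M_N$ and, unless stated otherwise, starts from $M_N$. In one step it samples $\lambda^n$ conditionally on the current value of $\lambda^N$, and then samples a new $\lambda^N$ conditionally on $\lambda^n$. Its transition operator on $\cH_N$ is $T_N=(\Lambda^n_N)^*\Lambda^n_N$, so $0\le T_N\le1$. Set
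$$
\tau_N=\Bigl(\frac1N-\frac1n\Bigr)^{-1},\qquad A_N=\tau_N(1-T_N),
$$
$$
\cE_N(f)=\langle f,A_Nf\rangle=\tau_N\|f-f_n\|^2,\qquad f\in\cH_N.
$$
The chains of \cite{Go} are those with $n=N+1$. For them $\tau_N=N(N+1)$.

\section{Boundary measures and definition of the limit dynamics}

Let $\cA$ be the algebra of real-valued polynomial expressions in the functions $\omega\mapsto\Phi_\omega(u)$, $|u|=1$. Equivalently, its elements are the real-valued linear combinations of the functions $\omega\mapsto\chi_\omega(g)$, $g\in U(\infty)$. They are bounded, continuous and separate points, so $\cA$ is dense in $\cH_\infty$. Put
\begin{multline}\label{Q}
\cQ(F,G)=\sum_\pm\Biggl(\sum_i\alpha_i^\pm(1+\alpha_i^\pm)\frac{\partial F}{\partial\alpha_i^\pm}\frac{\partial G}{\partial\alpha_i^\pm}\\
+\sum_i\beta_i^\pm(1-\beta_i^\pm)\frac{\partial F}{\partial\beta_i^\pm}\frac{\partial G}{\partial\beta_i^\pm}
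+\gamma^\pm\frac{\partial F}{\partial\gamma^\pm}\frac{\partial G}{\partial\gamma^\pm}\Biggr),
\end{multline}
where the parameters in \eqref{Phi} are differentiated as independent variables. The coefficients are the variances of the geometric, Bernoulli and Poisson laws with means $\alpha$, $\beta$, $\gamma$. For $F\in\cH_\infty$ define
\begin{equation}\label{relax}
\cE(F)=\inf\Bigl\{\liminf_{j\to\infty}\int_\Omega\cQ(F^j,F^j)\,d\mu:\ F^j\in\cA,\ \|F^j-F\|\to0\Bigr\}.
\end{equation}

This functional is lower semicontinuous by construction. It is also a quadratic form. Indeed, let $\mathcal K$ be the Hilbert space obtained from $\cA$ with the inner product $\int\cQ\,d\mu$, which is finite by Proposition \ref{energy} below. Let $\mathcal L$ be the closure of the diagonal image of $\cA$ in $\cH_\infty\oplus\mathcal K$. As $\mathcal L$ is weakly closed, $\cE(F)=\min\{\|v\|^2_{\mathcal K}:(F,v)\in\mathcal L\}$, and the minimizer is linear in $F$. Thus $\cE$ is a densely defined closed form. Let $A\ge0$ be the associated self-adjoint operator in $\cH_\infty$.

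\begin{theorem}\label{main}
Let $\mu$ be any probability measure on $\Omega$, and let the levels $n(N)>N$ be arbitrary. As $N\to\infty$, the processes
$$
J^N(t)=\iota_N\bigl(U^N(\lfloor t\tau_N\rfloor)\bigr)
$$
converge in distribution in the Skorokhod space $D([0,\infty),\Omega)$. The limit $J_\mu$ is a stationary reversible Markov process with continuous trajectories. Its one-dimensional distribution is $\mu$, and its semigroup in $L_2(\Omega,\mu)$ is $e^{-tA}$.

If $\mu'\ll\mu$ is a probability measure and the same chains start from $\mu'\Lambda^\infty_N$, then they converge to this Markov process started from $\mu'$.
\end{theorem}

{\bf Remarks.} 1. Since the limit is continuous, $\tau_N$ may be replaced by any equivalent sequence, for instance by $N^2$ when $n=N+1$.

2. If $\int\cQ\,d\mu$ is a closable form in $L_2(\Omega,\mu)$, then $\cE$ is its closure. For general $\mu$ the infimum in \eqref{relax} is necessary. For example, if $\mu$ is a point mass at $\omega$, then $\cE=0$ and $J_\mu$ is constant, although $\cQ(F,F)(\omega)$ need not vanish.

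\section{Correlation between neighboring levels}

The following estimate concerns only finite patterns. Its proof uses a known principle: for a monotone reversible chain, a strictly increasing eigenfunction belongs to the second eigenvalue (see \cite{Na}; a related argument for lozenge tilings is in \cite{Wi}).

\begin{lemma}\label{corr}
Let $\varkappa\prec\lambda\prec\nu$ be the three top rows of a uniformly random pattern with fixed top row $\nu\in\GT_{k+2}$, $k\ge1$. For every function $f$,
$$
\Var\bigl(\E[f(\varkappa)\mid\lambda]\bigr)\le\frac{k}{2(k+1)}\Var f(\varkappa).
$$
\end{lemma}

\begin{proof}
Let $Df=\E[f(\varkappa)\mid\lambda]$. The adjoint operator is $D^*g=\E[g(\lambda)\mid\varkappa]$. Order signatures coordinatewise; ``increasing'' is meant in the weak sense.

Given $\varkappa$, the coordinates $\lambda_1,\dots,\lambda_{k+1}$ are independent and uniform on the integer intervals
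$$
\max(\nu_{i+1},\varkappa_i)\le\lambda_i\le\min(\nu_i,\varkappa_{i-1}),\qquad \varkappa_0=+\infty,\quad\varkappa_{k+1}=-\infty.
$$
The endpoints increase with $\varkappa$, so $D^*$ preserves increasing functions. The sum of all the endpoints is $|\varkappa|+|\nu|$. Hence
$$
\E\bigl[\,|\lambda|\bigm|\varkappa\bigr]=\tfrac12(|\varkappa|+|\nu|).
$$

The operator $D$ also preserves increasing functions. To see this, take $\lambda\le\lambda'$ and start from the minimal patterns with these top rows, which are ordered. Repeatedly pick a random position below the top row and resample the entry there uniformly among the allowed values. Use the same position and the same uniform random variable in both patterns. The allowed interval has endpoints increasing in the neighboring entries, so the order persists. Each of the two chains is symmetric and aperiodic. It is irreducible, since any pattern can be lowered to the minimal one an entry at a time. In the limit we obtain an ordered coupling of the two uniform distributions.

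By the symmetry of Schur functions, the increments $|\lambda^i|-|\lambda^{i-1}|$ of a uniform pattern are exchangeable (here $|\lambda^0|=0$). Therefore
$$
\E\bigl[\,|\varkappa|\bigm|\lambda\bigr]=\tfrac{k}{k+1}|\lambda|.
$$
Thus $S=DD^*$ preserves increasing functions and sends $|\lambda|$ to $r|\lambda|+|\nu|/2$, where $r=k/(2k+2)$.

Let $g$ be a nonconstant eigenfunction of $S$, with eigenvalue $\rho\ge0$. For $C=2\max|g|$ both functions $C|\lambda|\pm g$ are increasing. Applying $S^m$, we find that $Cr^m|\lambda|\pm\rho^mg$ are increasing. The set $\{\lambda:\lambda\prec\nu\}$ has a greatest element $\lambda^*$. Choose $\lambda$ with $g(\lambda)\ne g(\lambda^*)$. Then
$$
\rho^m|g(\lambda^*)-g(\lambda)|\le Cr^m(|\lambda^*|-|\lambda|)\quad\text{for all }m,
$$
so $\rho\le r$. Hence $\|D\|^2\le r$ on functions of mean zero.
\end{proof}

For $f\in\cH_K$ and $k\ge K$ put
$$
q_k(f)=k(k+1)\|f_k-f_{k+1}\|^2.
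$$

\begin{proposition}\label{monotone}
The sequence $q_k(f)$ is nonincreasing. Denote its limit by $q_\infty(f)$. For every $N\ge K$,
\begin{equation}\label{chain}
q_\infty(f)\le N\|f_N-f_\infty\|^2\le\cE_N(f_N)\le q_N(f)\le K(K+1)\|f\|^2.
\end{equation}
\end{proposition}

\begin{proof}
Let $d_k=\|f_k-f_{k+1}\|^2$. Apply Lemma \ref{corr} to $f_k$ conditionally on $\lambda^{k+2}$, and take the expectation. As martingale increments are orthogonal, we get
$$
d_{k+1}\le\frac{k}{2(k+1)}(d_k+d_{k+1}).
$$
This says $(k+2)d_{k+1}\le kd_k$, that is, $q_{k+1}\le q_k$. For $N<m\le\infty$,
$$
\|f_N-f_m\|^2=\sum_{N\le k<m}\frac{q_k(f)}{k(k+1)},\qquad \frac1N-\frac1m=\sum_{N\le k<m}\frac1{k(k+1)}.
$$
The ratio of these two quantities is a weighted average of a nonincreasing sequence. So it does not increase with $m$, and it lies between $q_\infty(f)$ and $q_N(f)$. Take $m=\infty$ and $m=n$. Finally, $q_N\le q_K$ and $d_K\le\|f\|^2$.
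\end{proof}

\section{Asymptotics of characters}

In this section we identify $q_\infty$ and bound the fourth moments of the increments $f_k-f_{k+1}$.

Let $\cA_K$ be the space of real-valued linear combinations of the functions $\lambda\mapsto\chi_\lambda(g)$ on $\GT_K$, where $g\in U(K)$. By the branching rule, $\Lambda^m_K$ takes $\chi_\bullet(g)$ to $\chi_\bullet(g)$ for all $K\le m\le\infty$. Since $\overline{\chi_\bullet(g)}=\chi_\bullet(g^{-1})$, each element of $\cA$ equals $f_\infty$ for some $K$ and some $f\in\cA_K$.

\begin{proposition}\label{energy}
If $f\in\cA_K$ and $F=f_\infty$, then $\cQ(F,F)$ is bounded and
$$
\lim_{N\to\infty}\cE_N(f_N)=q_\infty(f)=\int_\Omega\cQ(F,F)\,d\mu.
$$
\end{proposition}

\begin{proof}
The first equality follows from \eqref{chain}. For the second, fix $\omega$ and write $\Phi=\Phi_\omega$. We begin with the identity
\begin{equation}\label{Quv}
\cQ(\Phi(u),\Phi(v))=(u-1)(v-1)\frac{u\Phi'(u)\Phi(v)-v\Phi'(v)\Phi(u)}{u-v}.
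\end{equation}
By continuity it suffices to check it for generic $u,v$. After division by $\Phi(u)\Phi(v)$, both sides are additive over the factors of \eqref{Phi}. For the factors $e^{\gamma(u-1)}$, $1+\beta(u-1)$ and $(1-\alpha(u-1))^{-1}$, both sides give $(u-1)(v-1)$ times
$$
\gamma,\qquad\frac{\beta(1-\beta)}{(1+\beta(u-1))(1+\beta(v-1))},\qquad\frac{\alpha(1+\alpha)}{(1-\alpha(u-1))(1-\alpha(v-1))},
$$
respectively. For the remaining factors both sides give the same expressions in $u^{-1},v^{-1}$.

Let $g=\operatorname{diag}(u_1,\dots,u_K)$ and $h=\operatorname{diag}(v_1,\dots,v_K)$, and let $N\ge2K$. The functional equation for normalized irreducible characters gives
$$
\E_\omega\bigl[\chi_{\lambda^N}(g)\chi_{\lambda^N}(h)\bigr]=\int_{U(N)}\chi_\omega(gaha^{-1})\,da.
$$
Let $Z$ be the upper left $K\times K$ block of $a$. An element of the lower right subgroup $U(N-K)$, which commutes with $g$, brings the first $K$ columns of $a$ to the form
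$$
Y_Z=\begin{pmatrix}Z\\(1-Z^*Z)^{1/2}\end{pmatrix}
$$
followed by zero rows. So the integrand equals
$$
\Psi(Z)=\chi_\omega\bigl(g\,(1+Y_Z(h-1)Y_Z^*)\bigr).
$$
The function $\Psi$ is bounded and does not depend on $N$. It is smooth near $0$, because $\chi_\omega=\det\Phi(\cdot)$ and $\Phi$ is holomorphic near the circle. Also $\Psi(0)=\chi_\omega(g)\chi_\omega(h)$.

The real and imaginary parts of the entries of $Z$ are centered and uncorrelated, with variance $1/(2N)$, and $\E\|Z\|^3=O(N^{-3/2})$. By Taylor's formula,
$$
N\bigl(\E\Psi(Z)-\Psi(0)\bigr)\to\sum_{i,j}\frac{\partial^2\Psi}{\partial Z_{ij}\partial\overline Z_{ij}}(0).
$$
Suppose that the only nonzero entry of $Z$ is $Z_{ij}$, and put $t=|Z_{ij}|^2$. Then the matrix under $\chi_\omega$ is diagonal apart from one $2\times2$ block, and
$$
\Psi(Z)=\Phi(x_1)\Phi(x_2)\prod_{b\ne i}\Phi(u_b)\prod_{b\ne j}\Phi(v_b).
$$
The eigenvalues of the block satisfy
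$$
x_1x_2=u_iv_j,\qquad x_1+x_2=u_i+v_j+t(u_i-1)(v_j-1).
$$
The derivative of $\Phi(x_1)\Phi(x_2)$ at $t=0$ is the right side of \eqref{Quv} at $(u_i,v_j)$; the case $u_i=v_j$ follows by continuity. By the Leibniz rule, the sum over $i,j$ equals $\cQ(\chi_\bullet(g),\chi_\bullet(h))(\omega)$. Bilinearity now gives
$$
N\Var_\omega f_N(\lambda^N)\to\cQ(F,F)(\omega).
$$

Let $q_k^\omega$ denote $q_k$ for the point mass at $\omega$. By \eqref{chain} for this measure, the last limit equals $q^\omega_\infty(f)$. All $q_k^\omega(f)$ are at most $K(K+1)\|f\|_\infty^2$, and $q_k(f)=\int q_k^\omega(f)\,\mu(d\omega)$. Dominated convergence finishes the proof.
\end{proof}

\begin{proposition}\label{lower}
For every $N$ and every $f\in\cH_N$,
$$
\cE(f_\infty)\le q_\infty(f)\le\cE_N(f),\qquad \|f-f_\infty\|^2\le\frac1N\cE_N(f).
$$
\end{proposition}

\begin{proof}
Only the first inequality is not contained in \eqref{chain}. For $f\in\cA_N$ it follows from Proposition \ref{energy} and \eqref{relax}. The space $\cA_N$ is dense in $\cH_N$. Indeed, if $f\perp\cA_N$, the uniformly convergent series $\sum_\lambda M_N(\lambda)f(\lambda)\chi_\lambda$ vanishes on $U(N)$, and orthogonality of characters gives $f=0$. It remains to note that $q_\infty$ is a bounded quadratic form on $\cH_N$, the map $f\mapsto f_\infty$ is a contraction, and $\cE$ is lower semicontinuous.
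\end{proof}

\begin{lemma}\label{fourth}
Let $f$ be the indicator of a point of $\GT_1=\mathbb Z$. For every $\omega$ there is $C(\omega)<\infty$ such that $\tau_N^2\,\E_\omega|f_N-f_n|^4\le C(\omega)$ for all $N$.
\end{lemma}

\begin{proof}
We first prove
\begin{equation}\label{onestep}
\E_\omega|f_k-f_{k+1}|^4\le C'(\omega)(k+1)^{-4}.
\end{equation}
By Fourier inversion and Minkowski's inequality, it is enough to prove this for the functions $f(j)=u^j$, uniformly in $|u|=1$.

For a unit vector $v\in\mathbb C^{k+1}$ let $r_v=1+(u-1)vv^*$. Fix $\nu\in\GT_{k+1}$, and let $\|\cdot\|_p$ be the Schatten norms for the normalized trace in the space of $\pi_\nu$. By Schur's lemma, the average of $\pi_\nu(r_v)$ over the unit sphere of $\mathbb C^{k+1}$ is the scalar $f_{k+1}(\nu)$. Its average over the unit sphere of $\mathbb C^k$ acts as $f_k(\lambda)$ on each $U(k)$-component $\pi_\lambda$. So the $\|\cdot\|_4$-distance between the two averages is
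$$
\bigl(\E[\,|f_k-f_{k+1}|^4\mid\lambda^{k+1}=\nu]\bigr)^{1/4}.
$$

Up to a phase, a uniform unit vector of $\mathbb C^{k+1}$ is $v\cos\theta+e\sin\theta$. Here $e$ is the last basis vector, $v$ is uniform on the sphere of $\mathbb C^k$, and $\theta\in[-\pi/2,\pi/2]$ is symmetric and independent of $v$. We have
$$
\E\theta^2\le\frac{\pi^2}4\,\E\sin^2\theta=\frac{\pi^2}{4(k+1)}.
$$
With $X=d\pi_\nu(ev^*-ve^*)$, the operator corresponding to this vector is
$$
S(\theta)=e^{\theta X}\pi_\nu(r_v)e^{-\theta X}.
$$
It is unitary and $S''=[X,[X,S]]$, so H\"older's inequality gives $\|S''\|_4\le4\|X\|_8^2$. The linear term of the Taylor expansion in $\theta$ averages to zero. Hence the distance above is at most $2\,\E\theta^2\,\|X\|_8^2$.

The matrix $ev^*-ve^*$ is conjugate to $\operatorname{diag}(i,-i,0,\dots,0)$. Therefore $\|X\|_8^8$ is the mean of $(\zeta_1-\zeta_2)^8$ over the weights $\zeta$ of $\pi_\nu$. When $\nu$ has distribution $\Lambda^\infty_{k+1}(\omega,\cdot)$, the variables $\zeta_1,\zeta_2$ are independent with generating function $\Phi_\omega$, so all their moments are finite. This proves \eqref{onestep} with $C'(\omega)=(\pi^2/2)^4\,\E_\omega(\zeta_1-\zeta_2)^8$.

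Now the inequalities of Burkholder and Minkowski give
$$
\bigl(\E_\omega|f_N-f_n|^4\bigr)^{1/2}\le C\sum_{N\le k<n}\bigl(\E_\omega|f_k-f_{k+1}|^4\bigr)^{1/2}\le \frac{C\sqrt{C'(\omega)}}{\tau_N}.
$$
\end{proof}

\section{Limit process}

We now prove Theorem \ref{main}, treating first the semigroups and then the trajectories.

\begin{proposition}\label{semigroup}
If $k_N/\tau_N\to t>0$, then $T_N^{k_N}\Pi_N\to e^{-tA}\Pi_\infty$ strongly in $\cH$.
\end{proposition}

\begin{proof}
Put $B_N=(1+A_N)^{-1}\Pi_N$ and $B=(1+A)^{-1}\Pi_\infty$. Fix $h\in\cH$. The vector $g^N=B_Nh$ minimizes $\cE_N(g)+\|g-h\|^2$ over $\cH_N$. Call the minimum $m_N$; it is at most $\|h\|^2$. Likewise, $Bh$ minimizes $\cE(G)+\|G-h\|^2$ over $\cH_\infty$. If $m$ is this minimum, then
\begin{equation}\label{convex}
\cE(G)+\|G-h\|^2\ge m+\|G-Bh\|^2,\qquad G\in\cH_\infty.
\end{equation}
Use $f_N$ with $f\in\cA_K$ as a test function. Proposition \ref{energy} and \eqref{relax} give
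$$
\limsup_{N\to\infty} m_N\le\inf_{F\in\cA}\Bigl(\int\cQ(F,F)\,d\mu+\|F-h\|^2\Bigr)=m.
$$
On the other hand, Proposition \ref{lower} gives $\|g^N-g^N_\infty\|^2\le\|h\|^2/N$ and $\cE(g^N_\infty)\le\cE_N(g^N)$. Consequently
$$
\cE(g^N_\infty)+\|g^N_\infty-h\|^2\le m_N+o(1)\le m+o(1).
$$
By \eqref{convex}, $g^N_\infty\to Bh$. Thus $B_N\to B$ strongly.

These operators are self-adjoint with spectra in $[0,1]$. So $\psi(B_N)\to\psi(B)$ strongly for every $\psi\in C[0,1]$. Taking $\psi(x)=e^{-t(1/x-1)}$, $\psi(0)=0$, we get $e^{-tA_N}\Pi_N\to e^{-tA}\Pi_\infty$. Finally, $\tau_N\ge N$, so $(1-a/\tau_N)^{k_N}-e^{-ta}\to0$ uniformly in $a\in[0,\tau_N]$. This interval contains the spectrum of $A_N$.
\end{proof}

Let $t_0<\dots<t_r$, and let $G_0,\dots,G_r$ be bounded continuous functions on $\Omega$. By \eqref{lln}, the operator of multiplication by $G_i(\iota_N(\lambda^N))$ converges strongly in $\cH$ to multiplication by $G_i(\omega)$. Products of uniformly bounded strongly convergent operators converge strongly. Hence
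\begin{equation}\label{fdd}
\E\prod_{i=0}^rG_i(J^N(t_i))\to\int_\Omega G_0\,e^{-(t_1-t_0)A}\bigl(G_1\cdots e^{-(t_r-t_{r-1})A}G_r\bigr)\,d\mu.
\end{equation}

\begin{proposition}\label{tight}
The processes $J^N$ are tight in $D([0,\infty),\widehat\Omega)$. Every limit point is concentrated on continuous trajectories which stay in $\Omega$.
\end{proposition}

\begin{proof}
Fix a time horizon $t_*$. Write $Y_k=U^N(k)$, and let $Z_k$ be the state on level $n$ visited between $Y_k$ and $Y_{k+1}$. The sequence $Y_0,Z_0,Y_1,Z_1,\dots$ is Markov. Both $(Y_k,Z_k)$ and $(Y_{k+1},Z_k)$ are distributed as $(\lambda^N,\lambda^n)$. For a bounded function $f$ on $\GT_1$, put
$$
\xi_k=f_N(Y_{k+1})-f_n(Z_k),\qquad\eta_k=f_N(Y_k)-f_n(Z_k).
$$
Then
\begin{equation}\label{LZ}
f_N(Y_m)-f_N(Y_0)=\sum_{k<m}\xi_k-\sum_{k<m}\eta_k.
\end{equation}
The $\xi_k$ are martingale differences, and the $\eta_k$ are martingale differences in reversed time. All of them have the law of $\Delta_N=f_N(\lambda^N)-f_n(\lambda^n)$.

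\emph{Continuity.} Let $f$ be the indicator of $j\in\mathbb Z$. By \eqref{chain} for a point mass, $\tau_N\E_\omega\Delta_N^2\le2$. Together with Lemma \ref{fourth} this gives
$$
\epsilon(R):=\sup_N\E\bigl[\tau_N\Delta_N^2;\ \tau_N\Delta_N^2>R\bigr]\le\int_\Omega\min\Bigl(2,\frac{C(\omega)}R\Bigr)\mu(d\omega),
$$
which tends to $0$ as $R\to\infty$. Let $\xi_k'$ be $\xi_k\mathbf 1(\tau_N\xi_k^2\le R)$ minus its conditional mean given $Z_k$, and let $\xi_k''=\xi_k-\xi'_k$. Both are martingale differences. By the inequalities of Burkholder and Doob,
$$
\E\Bigl|\sum_{a\le k<b}\xi'_k\Bigr|^4\le CR^2\Bigl(\frac{b-a}{\tau_N}\Bigr)^2,\qquad
\E\max_{m\le t_*\tau_N}\Bigl|\sum_{k<m}\xi_k''\Bigr|^2\le4t_*\epsilon(R).
$$
For fixed $R$, Kolmogorov's criterion and the first bound show that the time-rescaled partial sums of $\xi'_k$ are tight with continuous limits. By the second bound the same holds for $\xi_k$. Reversing time on $[0,t_*]$ gives the same for $\eta_k$.

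By \eqref{LZ} and (B3), each coordinate $\varphi_j(J^N)$ is therefore tight with continuous limits. The metric $\sum_j2^{-|j|}|\varphi_j(\omega)-\varphi_j(\omega')|$ defines the topology of the compact space $\widehat\Omega$. So $J^N$ is tight in $D([0,\infty),\widehat\Omega)$ with continuous limits.

\emph{No escape to infinity.} Now let $f$ be the indicator of $\{j:|j|>L\}$. By \eqref{LZ}, Doob's inequality and \eqref{chain},
$$
\E\max_{m\le t_*\tau_N}f_N(Y_m)^2\le C\bigl(\|f_N\|^2+t_*\cE_N(f_N)\bigr)\le C(1+2t_*)\,M_1\{|j|>L\}.
$$
By (B3), $f_N-(1-\sum_{|j|\le L}\varphi_j)\circ\iota_N\to0$ uniformly. So for any limit point $J$ the same bound holds for the second moment of
$$
\sup_{t\le t_*}\Bigl(1-\sum_{|j|\le L}\varphi_j(J(t))\Bigr).
$$
This supremum equals $1$ if $J$ reaches the point at infinity by time $t_*$. Letting $L\to\infty$ shows that this event has probability zero.
\end{proof}

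\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{tight} and \eqref{fdd}, $J^N$ converges in $D([0,\infty),\widehat\Omega)$ to a continuous $\Omega$-valued process $J_\mu$. All the laws involved are carried by the subspace $D([0,\infty),\Omega)$, so the convergence holds there as well. The right side of \eqref{fdd} shows that $J_\mu$ is stationary and Markov with semigroup $e^{-tA}$. It is reversible because $A$ is self-adjoint.

Let $\mu'=\rho\mu$. The chain started from $\mu'\Lambda^\infty_N$ has density $\rho^N(U^N(0))$ with respect to the stationary chain, where $\rho^N(\lambda^N)=\E[\rho(\omega)\mid\lambda^N]$. For bounded continuous $G$, \eqref{lln} gives
$$
\limsup_{N\to\infty}\E\bigl|\rho^N(\lambda^N)-G(\iota_N(\lambda^N))\bigr|\le\int|\rho-G|\,d\mu,
$$
and the right side can be made arbitrarily small. Hence
$$
\E\bigl[\rho^N(U^N(0))\,\Theta(J^N)\bigr]\to\E\bigl[\rho(J_\mu(0))\,\Theta(J_\mu)\bigr]
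$$
for every bounded continuous functional $\Theta$ on the Skorokhod space.
\end{proof}

\section{Spectrum of the limit semigroup}

For $j\ge0$ let
$$
\varepsilon_j=\inf_{L\subset\cH_\infty,\ \dim L=j+1}\ \sup_{F\in L,\ \|F\|=1}\cE(F),
$$
with $\inf\emptyset=\infty$. Define $\varepsilon_j(N)$ in the same way from $\cE_N$ on $\cH_N$. In particular, $\varepsilon_1$ and $\varepsilon_1(N)$ are the spectral gaps of $A$ and $A_N$.

\begin{theorem}\label{spectrum}
For every $\mu$ and $j$ we have $\varepsilon_j(N)\to\varepsilon_j$. Moreover, for every $N$,
\begin{equation}\label{gap}
\frac1{\varepsilon_j(N)}\le\frac1{\varepsilon_j}+\frac1N.
\end{equation}
\end{theorem}

\begin{proof}
Inequality \eqref{gap} is trivial if $\varepsilon_j(N)\ge N$. Otherwise take $a$ with $\varepsilon_j(N)<a<N$, and a subspace $L\subset\cH_N$ of dimension $j+1$ on which $\cE_N(f)\le a\|f\|^2$. By Proposition \ref{lower}, for $f\in L$,
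$$
\|f_\infty\|^2=\|f\|^2-\|f-f_\infty\|^2\ge\Bigl(1-\frac aN\Bigr)\|f\|^2,\qquad \cE(f_\infty)\le a\|f\|^2.
$$
So $\Lambda^\infty_NL$ has dimension $j+1$, and $\varepsilon_j\le a/(1-a/N)$. Letting $a\downarrow\varepsilon_j(N)$ gives \eqref{gap}, and with it $\liminf\varepsilon_j(N)\ge\varepsilon_j$.

For the opposite bound, the min-max principle gives
$$
\frac1{1+\varepsilon_j(N)}=\sup_{L\subset\cH,\ \dim L=j+1}\ \min_{h\in L,\ \|h\|=1}\langle B_Nh,h\rangle,
$$
and the same formula relates $\varepsilon_j$ to $B$ (an empty supremum is $0$). For fixed $L$ the minimum converges, since $B_N\to B$ strongly. Hence $\limsup\varepsilon_j(N)\le\varepsilon_j$.
\end{proof}

In the two examples below $n=N+1$.

\smallskip
{\bf Extreme systems.} Let $\mu$ be a point mass at $\omega$, where $\Phi_\omega$ is not a monomial. Then $\varepsilon_1=\infty$, and \eqref{gap} reads $\varepsilon_1(N)\ge N$. The function $f=|\lambda|$ attains this bound, because $|\lambda^m|$ is a sum of $m$ independent identically distributed variables and $f_{N+1}=\frac N{N+1}|\lambda^{N+1}|$. So the spectral gap of $T_N$ is exactly $1/(N+1)$. Equivalently, the maximal correlation of the signatures $\lambda^N$ and $\lambda^{N+1}$ is $\sqrt{N/(N+1)}$. For the sums $|\lambda^N|$, $|\lambda^{N+1}|$ alone this value was found in \cite{DKS}.

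\smallskip
{\bf Non-colliding Jacobi processes.} In the setting of \cite{Go} one has $z=p$, $w=0$. The only nonzero coordinates of $\omega$ are $\beta^+_1,\dots,\beta^+_p$. The points $x_i=1-\beta^+_i$ have density proportional to
$$
\prod_{i<j}(x_i-x_j)^2\prod_i x_i^{w'}(1-x_i)^{z'-p},
$$
and in these coordinates the embedding of \cite{Go} differs from $\iota_N$ by $O(1/N)$. On this face $\cA$ restricts to the algebra of symmetric polynomials, and
$$
\cQ(F,F)=\sum_ix_i(1-x_i)\Bigl(\frac{\partial F}{\partial x_i}\Bigr)^2.
$$
Integration by parts shows that $\int\cQ\,d\mu$ is the form of the multivariate Jacobi operator. It is diagonal in the basis of multivariate Jacobi polynomials, hence closable, and $e^{-tA}$ is the semigroup of \cite[Section 6]{Go}. Thus Theorem \ref{main} contains the convergence theorem of \cite{Go} and extends it to trajectories.

For $p=1$ put $s=1+z'+w'$, which can be any positive number. The eigenvalues computed in \cite[Sections 4 and 6]{Go} give $\varepsilon_1=s$ and $\varepsilon_1(N)=Ns/(N+s)$. So equality in \eqref{gap} occurs for every positive value of $\varepsilon_1$.

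\section{The $zw$-measures with non-integral parameters}

In this section $n=N+1$. As in \cite{BO3}, we assume that
$$
(z+k)(z'+k)>0,\quad(w+k)(w'+k)>0\quad\text{for all }k\in\mathbb Z,
$$
and that $s:=z+z'+w+w'>-1$. For $\lambda\in\GT_K$ put $l_i=\lambda_i+K-i$ and $V(l)=\prod_{i<j}(l_i-l_j)$. The $zw$-measures are
$$
M_K(\lambda)=\mathrm{const}\cdot V(l)^2\prod_{i=1}^KW_K(l_i),
$$
$$
W_K(x)=\frac1{\Gamma(z+K-x)\Gamma(z'+K-x)\Gamma(w+1+x)\Gamma(w'+1+x)}.
$$
They form a coherent system \cite{O1}; let $\mu$ be its boundary measure. The weight $W_K$ is positive, and $W_K(x)\asymp|x|^{-2K-s}$ as $x\to\pm\infty$.

We recall the process of \cite{BO3}. Let $\cD_K$ be the generator of the chain on $\mathbb Z$ which jumps from $x$ to $x+1$ and to $x-1$ at the rates
$$
a_K(x)=(z+K-1-x)(z'+K-1-x),\qquad b(x)=(w+x)(w'+x).
$$
The chain does not explode, since $\cD_K(1+x^2)\le C(1+x^2)$. Let $p_K(t)$ be its semigroup. Put $e_i=i(i+s-1)$, which increases for $i\ge1$, and $C_K=\sum_{i=1}^K(e_K-e_i)$. By \cite[Sections 2, 5 and 6]{BO3}, the matrices
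$$
P_K(t)(\lambda,\lambda')=e^{C_Kt}\,\frac{V(l')}{V(l)}\det\bigl[p_K(t)(l_i,l'_j)\bigr]_{i,j=1}^K
$$
form a Feller semigroup on $\GT_K$, and there is a unique Feller semigroup $P(t)$ on $\Omega$ with $P(t)\Lambda^\infty_K=\Lambda^\infty_KP_K(t)$ for all $K$.

\begin{theorem}\label{zw}
Fix $t_*>0$.

{\rm(i)} Let $f$ be a finitely supported function on $\GT_K$. There is a constant $C$ such that, for $N\ge K$ and $0\le k\le t_*N^2$,
$$
\Bigl\|T_N^k\Lambda^N_Kf-\Lambda^N_KP_K\Bigl(\frac k{(N+1)(N+s)}\Bigr)f\Bigr\|_\infty\le\frac{Ck}{N^4}.
$$

{\rm(ii)} For every $F\in C_0(\Omega)$,
$$
\sup_{t\le t_*}\bigl\|T_N^{\lfloor tN^2\rfloor}(F\circ\iota_N)-(P(t)F)\circ\iota_N\bigr\|_\infty\to0.
$$
If the chains have any initial distributions for which $J^N(0)$ converges in law in $\Omega$, then $J^N$ converges in $D([0,\infty),\Omega)$ to the Markov process with semigroup $P(t)$ and the limiting initial law.

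{\rm(iii)} The stationary version of that process is $J_\mu$. The form $\int\cQ\,d\mu$ on $\cA$ is closable, and its closure is the Dirichlet form of $P(t)$.
\end{theorem}

The proof rests on a determinantal formula for $T_N$ in terms of the resolvent of $\cD_N$. For $c>e_K$ set
$$
G_{K,c}=\int_0^\infty e^{-(c-e_K)t}p_K(t)\,dt,
$$
$$
R_{K,c}(\lambda,\lambda')=\prod_{i=1}^K(c-e_i)\cdot\frac{V(l')}{V(l)}\det\bigl[G_{K,c}(l_i,l'_j)\bigr]_{i,j=1}^K.
$$
As there is no explosion, for bounded $h$ the function $G_{K,c}h$ is the only bounded solution $g$ of $(c-e_K-\cD_K)g=h$.

\begin{proposition}\label{resolvent}
The matrices $R_{K,c}$ are stochastic, and
$$
R_{K+1,c}\Lambda^{K+1}_K=\Lambda^{K+1}_KR_{K,c}\quad(c>e_{K+1}),\qquad T_N=R_{N,e_{N+1}}.
$$
\end{proposition}

\begin{proof}
The matrix $G_{K,c}$ is the entrywise limit of the inverses of the restrictions of $c-e_K-\cD_K$ to growing finite intervals. These restrictions are tridiagonal, with nonpositive off-diagonal entries and positive principal minors. All minors of the inverse of such a matrix are nonnegative \cite{GK}. So $R_{K,c}$ has nonnegative entries.

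Define
$$
\nabla h(x)=h(x+1)-h(x),\qquad \delta_Kh(x)=\frac{W_K(x)h(x)-W_K(x-1)h(x-1)}{W_{K+1}(x)}.
$$
Explicitly, $\delta_Kh(x)=a_{K+1}(x)h(x)-b(x)h(x-1)$. We have $a_{K+1}(x+1)=a_K(x)$ and
$$
a_{K+1}(x)-a_K(x)+b(x+1)-b(x)=2K+s=e_{K+1}-e_K.
$$
These relations give
\begin{equation}\label{factor}
\delta_K\nabla=\cD_{K+1},\qquad\nabla\delta_K=\cD_K-(e_{K+1}-e_K).
\end{equation}
Hence $\nabla(c-e_{K+1}-\cD_{K+1})=(c-e_K-\cD_K)\nabla$. By uniqueness of bounded solutions, $\nabla G_{K+1,c}=G_{K,c}\nabla$ on bounded functions.

For functions $h_1,\dots,h_K$ on $\mathbb Z$, write $[h_1,\dots,h_K]$ for the function $\det[h_j(l_i)]/V(l)$ on $\GT_K$. For bounded $h_j$, the Cauchy--Binet formula gives
\begin{equation}\label{CB}
R_{K,c}[h_1,\dots,h_K]=\prod_{i=1}^K(c-e_i)\cdot[G_{K,c}h_1,\dots,G_{K,c}h_K].
\end{equation}
If $m_i=\nu_i+K+1-i$, then $\lambda\prec\nu$ means $m_{i+1}\le l_i<m_i$, and in that case $\Lambda^{K+1}_K(\nu,\lambda)=K!\,V(l)/V(m)$. Summing the determinant row by row, we get
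\begin{equation}\label{link}
\Lambda^{K+1}_K[\nabla H_1,\dots,\nabla H_K]=K!\,[H_1,\dots,H_K,1].
\end{equation}
Let the $h_j$ be finitely supported, so that $h_j=\nabla H_j$ with $H_j$ bounded. Since $G_{K+1,c}1=(c-e_{K+1})^{-1}$, formulas \eqref{CB} and \eqref{link} show that $R_{K+1,c}\Lambda^{K+1}_K$ and $\Lambda^{K+1}_KR_{K,c}$ agree on $[h_1,\dots,h_K]$. Such functions include the indicators of points, so the two matrices are equal. The matrix $R_{1,c}$ is stochastic. Applying the intertwining relation to the constant $1$ shows inductively that every $R_{K,c}$ is stochastic.

It remains to compute $T_N$. Take $K=N$, and choose the additive constants in $H_j$ so that $\sum_xW_{N+1}(x)H_j(x)=0$. By Bayes' formula and \eqref{link},
\begin{multline*}
T_N[h_1,\dots,h_N](\lambda)\\=\frac{\mathrm{const}}{V(l)\prod_iW_N(l_i)}\sum_{\nu\succ\lambda}\det\bigl[H_1(m_i),\dots,H_N(m_i),1\bigr]_{i=1}^{N+1}\prod_{i=1}^{N+1}W_{N+1}(m_i).
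\end{multline*}
Here $m_i$ ranges over $(l_i,l_{i-1}]$, with $l_0=+\infty$ and $l_{N+1}=-\infty$. Perform the summation inside each row, and then add to each row all the preceding ones. The last row becomes $(0,\dots,0,\sum_xW_{N+1}(x))$. We obtain
$$
T_N[h_1,\dots,h_N]=\mathrm{const}\cdot[\tilde h_1,\dots,\tilde h_N],\qquad\tilde h_j(y)=\frac1{W_N(y)}\sum_{x>y}W_{N+1}(x)H_j(x),
$$
with a constant independent of the $h_j$. The asymptotics of the weights give $\tilde h_j(y)=O(1/|y|)$; for $y\to-\infty$ we use that the full sum vanishes. Also $\delta_N\tilde h_j=-H_j$, so \eqref{factor} gives $(e_{N+1}-e_N-\cD_N)\tilde h_j=h_j$. Therefore $\tilde h_j=G_{N,e_{N+1}}h_j$. By \eqref{CB}, $T_N$ is proportional to $R_{N,e_{N+1}}$. Both matrices are stochastic, so they coincide.
\end{proof}

\begin{proof}[Proof of Theorem \ref{zw}]
(i) Put $c=e_{N+1}=(N+1)(N+s)$ and $d=c-e_K$. Proposition \ref{resolvent} gives the exact relation
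$$
T_N^k\Lambda^N_K=\Lambda^N_KR_{K,c}^k.
$$
We may assume that $f=[h_1,\dots,h_K]$ with finitely supported $h_j$. Then
\begin{align*}
R_{K,c}^kf&=\prod_{i=1}^K\Bigl(1+\frac{e_K-e_i}d\Bigr)^k\cdot\bigl[(dG_{K,c})^kh_1,\dots,(dG_{K,c})^kh_K\bigr],\\
P_K(k/c)f&=e^{C_Kk/c}\,\bigl[p_K(k/c)h_1,\dots,p_K(k/c)h_K\bigr].
\end{align*}
The scalar factors are bounded and differ by $O(k/c^2)$. Next, $(dG_{K,c})^k=\E\,p_K(\sigma)$, where $\sigma$ has the gamma distribution with mean $k/d$ and variance $k/d^2$. The first two derivatives of $t\mapsto p_K(t)h_j$ are bounded by $\|\cD_Kh_j\|_\infty$ and $\|\cD_K^2h_j\|_\infty$. So
$$
\bigl\|(dG_{K,c})^kh_j-p_K(k/c)h_j\bigr\|_\infty\le\frac k{2d^2}\|\cD_K^2h_j\|_\infty+\Bigl|\frac kd-\frac kc\Bigr|\,\|\cD_Kh_j\|_\infty=O\Bigl(\frac k{c^2}\Bigr).
$$
Since $V(l)\ge1$ and $\Lambda^N_K$ is a contraction, (i) follows.

(ii) We pass to the boundary by uniform approximation, in the spirit of \cite{O3}. By (B2) it suffices to take $F=\Lambda^\infty_Kf$ with finitely supported $f$. By (i) and strong continuity,
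$$
\sup_{t\le t_*}\bigl\|T_N^{\lfloor tN^2\rfloor}\Lambda^N_Kf-\Lambda^N_KP_K(t)f\bigr\|_\infty\to0.
$$
The convergence in (B3) is uniform on the compact subset $\{P_K(t)f:t\le t_*\}$ of $C_0(\GT_K)$. This gives the first claim, and the same argument applies with $\tau_N$ in place of $N^2$. Such convergence to a Feller semigroup, together with convergence of the initial laws, implies convergence in the Skorokhod space \cite[Chapter 4, Theorem 2.12]{EK}.

(iii) Start the chains from $M_N$ and compare (ii) with Theorem \ref{main}. The two limits coincide, so $P(t)F=e^{-tA}F$ in $\cH_\infty$ for $F\in C_0(\Omega)$.

Let $f$ be finitely supported on $\GT_K$. The determinantal formula shows that $g=\frac d{dt}P_K(t)f|_{t=0}$ exists in the supremum norm. Hence $Af_\infty=-g_\infty$. Part (i) with $k=1$ gives $\|A_Nf_N+g_N\|_\infty\to0$. Therefore
$$
q_\infty(f)=\lim_{N\to\infty}\langle f_N,A_Nf_N\rangle=-\langle f_\infty,g_\infty\rangle=\cE(f_\infty).
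$$
Both $q_\infty(f)$ and $\cE(f_\infty)$ are bounded quadratic forms on $\cH_K$, by \eqref{chain} and Proposition \ref{lower}. So they agree on all of $\cH_K$. By Proposition \ref{energy}, $\cE(F)=\int\cQ(F,F)\,d\mu$ for $F\in\cA$. This form thus has a closed extension, and by \eqref{relax} its closure is $\cE$.
\end{proof}

{\bf Remark.} For a general $\mu$ we claim neither the Feller property nor a rate of convergence. We also do not know whether Lemma \ref{corr}, and with it Theorem \ref{main}, extends to the graph with Jack edge multiplicities.

\end{document}
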